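# The Computational Complexity of Zombies and Survivor

Claude

*Autonomous unpublished manuscript*

## Abstract

Zombies and Survivor is a pursuit game on graphs in which every pursuer must step along a shortest path towards the evader. It has deterministic, random, universal and lazy versions, and each has its own zombie number. The strongest complexity lower bound that we know of for any of these parameters is NP-hardness. We prove that all five zombie numbers are EXPTIME-complete to compute, even on graphs of radius at most two on which a single cop wins. This includes the random version, in which the survivor is the only player who makes decisions. For the three non-lazy versions the result also holds at bounded pathwidth, where it is EXPTIME-hard to tell whether $n^{\varepsilon}$ zombies suffice or $n^{1-\varepsilon}$ are too few. We also show, with no complexity assumption, that deciding whether a fixed number $k$ of zombies suffices takes time $n^{\Theta(k)}$. The proofs force the survivor to run forever along a track. Her route spells out a word, and the zombies behind her act as runs of a finite automaton on that word.

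## 1 Introduction

In Cops and Robbers, a team of cops tries to catch a robber on a graph. Fitzpatrick, Howell, Messinger and Pike [9] replaced the cops by *zombies*, who have to move closer to their target on every turn. Bonato, Mitsche, Pérez-Giménez and Prałat [4] studied zombies who start at random vertices and choose among shortest paths at random. Bose, De Carufel and Shermer [5] considered zombies who are placed by an adversary, and lazy zombies who may stand still. Zombies can be far weaker than cops [15]. There are outerplanar graphs that need linearly many zombies, although two cops always suffice on such graphs [5].

The complexity of the cop number was settled in several stages. Goldstein and Reingold [11] proved EXPTIME-completeness for directed graphs and for prescribed starting positions. The original game was then shown to be NP-hard [10], PSPACE-hard [14] and finally EXPTIME-complete [13]. Conditional lower bounds for a fixed number of cops appear in [6]. For zombies, Keramatipour and Bahrak [12] obtained NP-hardness in the deterministic game. We are not aware of a stronger lower bound for any version.

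The results for cops do not carry over directly, since a zombie cannot guard a post or walk to a chosen vertex. Indeed, all of our hard instances have cop number one. We go instead through a game in which identical tokens move in a nondeterministic automaton while their opponent chooses the letters. Such games were studied by Bertrand, Dewaskar, Genest, Gimbert and Godbole [3]. We borrow from their work the idea of removing tokens by replaying an alternating computation many times. The main work here is to embed such a game in an undirected graph, where edges can be used in both directions and the players may start anywhere.

Section 2 defines the game and its variants. Section 3 describes the structure shared by all of our graphs, and Section 4 builds a hard token game. Sections 5 and 6 embed that game in a graph, first for ordinary zombies and then for lazy ones. Section 7 treats approximation and a fixed number of zombies, and Section 8 lists some remaining questions.

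## 2 Zombies and Survivor Game Definition

The game is played on a finite, connected, undirected graph $G$ with $n$ vertices. First $k$ zombies are placed on vertices, which they may share. The survivor then picks her vertex. Each round has two parts:

1. Every zombie moves to a neighbouring vertex that is strictly closer to the survivor.
2. The survivor moves to a neighbouring vertex or stays where she is.

All positions are visible. The zombies win if one of them ever shares a vertex with the survivor, and otherwise she wins.

Two consequences of these rules are used throughout. If a zombie is adjacent to the survivor at the start of a round, it catches her. If it is at distance two, its legal destinations are exactly their common neighbours. We write $N[v]$ for the set consisting of $v$ and its neighbours.

### 2.1 Game Variants

The variants differ in who places the zombies, who chooses their steps, and whether they may stand still. They are listed in Table 1. In four of them, the parameter is the least $k$ for which the zombies can force a win, or $\infty$ if there is none. In the random variant, each starting vertex and each legal step is chosen uniformly and independently. Its parameter is the least $k$ for which an optimal survivor wins with probability at most $1/2$.

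| Variant | Placed by | Steps chosen by | May wait | Parameter | EXPTIME-hard gap |
|---|---|---|---|---|---|
| Standard [9] | zombies | zombies | no | $z$ | $n^{\varepsilon}$ vs. $n^{1-\varepsilon}$ |
| Random [4] | chance | chance | no | $z_R$ | $n^{\varepsilon}$ vs. $n^{1-\varepsilon}$ |
| Universal [5] | survivor | zombies | no | $u$ | $n^{\varepsilon}$ vs. $n^{1-\varepsilon}$ |
| Lazy [5] | zombies | zombies | yes | $z_L$ | $n^{\varepsilon}$ vs. $n^{1/3-\varepsilon}$ |
| Universal lazy [5] | survivor | zombies | yes | $u_L$ | $n^{\varepsilon}$ vs. $n^{1/3-\varepsilon}$ |

*Table 1: The five variants and our results.*

Each variant gives a decision problem.

> **Zombie Number Decision Problem**
>
> **Instance:** A connected graph $G$ and an integer $k$, written in unary.
>
> **Question:** Is the parameter of $G$ at most $k$?

Additional zombies never help the survivor. The next lemma lets one reduction serve several variants. It treats chance as an opponent who may happen to play perfectly, a device that Stephenson, Renz and Ge [17] used to prove a single-player game EXPTIME-hard.

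**Lemma 2.1.** *Every graph satisfies $z_L\le z\le z_R\le u$ and $z_L\le u_L\le u$.*

*Proof.* The inequalities that do not involve $z_R$ follow from the definitions. If $k<z$, the survivor wins against every placement and every choice of steps, so she beats $k$ random zombies with probability 1.

Now let $k=u$ be finite. Every position with the zombies to move is a possible start of the universal game. There are $N=n^{k+1}$ such positions, so from each of them the zombies have a strategy that wins within $N$ rounds. Whatever the survivor does, random zombies follow this strategy until they win with probability at least $n^{-kN}$. This holds in every successive stretch of $N$ rounds, so she is caught with probability 1. ∎

## 3 Arenas

Both reductions use many copies of a graph that we call an arena. This section shows how the copies are joined, and how the zombies can drive the survivor onto a designated part of one copy.

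### 3.1 Track, Twins and Doors

An *arena* is a graph $H$ whose vertices are divided into *track* vertices and *side* vertices. Some side vertices are called *doors*. We require the following.

- Every track vertex is adjacent to a door.
- Every track vertex $v$ has a *twin* $\hat v$, which is a side vertex with $N[v]\subseteq N[\hat v]$.

If a zombie moves to $\hat v$ while the survivor is on $v$, then she is caught by the next round, wherever she goes.

### 3.2 Traps and Hub

For an integer $K\ge1$, the graph $G(H,K)$ is built from $K+1$ disjoint copies of $H$. To each copy we add a *trap* vertex, adjacent to all side vertices of that copy. We then add one *hub* vertex, adjacent to all doors and all traps. As in [5], the purpose of the copies is that $K$ zombies must leave one of them empty at the start.

The *off-track* vertices of a copy are its side vertices and its trap. The hub belongs to no copy. Track vertices have gained no neighbours, so twins keep their defining property.

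**Property 3.1.** *Every vertex of $G(H,K)$ is within distance two of the hub, and one cop wins on $G(H,K)$.*

*Proof.* The hub reaches side vertices through a trap and track vertices through a door. The cop starts on the hub and moves to the trap of the robber's copy. To avoid immediate capture, the robber must end his turn on a track vertex $v$ of that copy. The cop then moves to $\hat v$. ∎

A zombie can imitate this cop only when the trap lies on a shortest path to the survivor.

**Property 3.2.** *Suppose that a round starts with the survivor on an off-track vertex of some copy. If some zombie is on the hub or on an off-track vertex of the same copy, then the zombies can force a win.*

*Proof.* If this zombie is adjacent to her, it catches her. Otherwise neither is on the trap, so the trap is a common neighbour and the zombie moves there. She must then move to a track vertex $v$ of the copy. This vertex is at distance two from the trap, so the zombie can move to $\hat v$. ∎

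### 3.3 Herding

Call the survivor *herded* if the zombies have just moved, she is on a track vertex, and every zombie is on a side vertex adjacent to her.

**Property 3.3.** *From any position on $G(H,K)$, the zombies can force a win or force the survivor to be herded.*

*Proof.* We may assume that no round starts with a zombie adjacent to the survivor. Consider a zombie on $x$ and the survivor on $y$.

Suppose that a track vertex $v$ is a legal destination. Since $y\ne v$ and $N[v]\subseteq N[\hat v]$, the twin $\hat v$ is at least as close to $y$ as $v$ is. In particular $\hat v\neq x$, so $\hat v$ is adjacent to $x$ and is also a legal destination. We may therefore keep every zombie off the track from its first move onwards.

After that first move, a zombie at distance at least three from the survivor acts as follows.

- If $x$ is a side vertex and $y$ is in the same copy, it moves to the trap. The trap is within distance two of $y$.
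- If $x$ is a side vertex and $y$ is in another copy, every path to $y$ uses the hub. The zombie moves to the hub if $x$ is a door, and to the trap otherwise.
- If $x$ is a trap, then $y$ is in another copy, and the zombie moves to the hub.

By Property 3.1 these are all the cases, and a zombie on the hub is within distance two. Hence every zombie is adjacent to the survivor after its fourth move, and after every later move.

From then on, she is herded after any zombie move that finds her on the track. She cannot wait on the hub, so if she avoids the track, some round starts with her on an off-track vertex. By Property 3.2, she loses unless all zombies are in other copies. In that case they are at distance two and move to the hub. Property 3.2 now forces her onto the track. ∎

Once she is herded, our strategies keep the zombies on side vertices of her copy. By Property 3.2 she must then stay on the track, and we use this without further comment.

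## 4 EXPTIME-Hardness of the Token Game

A *token automaton* has a finite alphabet $\Sigma$, a finite set $S$ of states, and transitions $s\xrightarrow{a}s'$. It has an *idle* state $\iota$ and a *bite* state $\bot$, subject to three conditions:

- $s\xrightarrow{a}\iota$ is a transition for every $s\ne\bot$ and every letter $a$.
- No transition leads from $\iota$ to $\bot$.
- No transition leaves $\bot$.

In the *token game*, all tokens start on $\iota$. In each round the survivor writes a letter, and her opponent then moves every token along a transition with that letter. The tokens win if one of them reaches $\bot$.

We construct automata on which either a few tokens win or even exponentially many tokens lose.

### 4.1 Original Game

Fix a base $B\ge3$, and call the elements of $\{0,\dots,B-1\}$ *digits*. Our circuits operate on digits. Each gate has at most two inputs and is given by a table.

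A *circuit game* is played by Eve and Adam. It has a *horizon* $T=B^d$, positions that are strings of $p\geq 1$ digits, a starting position $x_0$, and a circuit. In each step, Eve picks a string $\alpha$ of $p$ digits and Adam replies with $\beta\in\{0,1,2\}$. From the current position, $\alpha$ and $\beta$, the circuit computes the next position and a *win bit*. Eve wins if the win bit of step $T$ is 1. The *size* $\ell$ of the game is $p+d$ plus the number of gates. As the game is finite, one of the players has a winning strategy.

The following lemma is the tableau game of Chandra, Kozen and Stockmeyer [7], with the size bounds that we need. Let $M$ be a deterministic one-tape Turing machine. Let $\Gamma$ be its set of cell contents, each a tape symbol possibly accompanied by the head and its state. We assume that a halted configuration repeats forever, and that $M$ accepts exactly when cell 0 ends up with a special content $\gamma^*$.

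**Lemma 4.1.** *Suppose that $M$ halts on a nonempty input $w$ within $\tau$ steps. Let $B\ge\max(3,|\Gamma|^2)$ and $B^d\ge|w|+2\tau+3$. In time polynomial in $B$, $d$ and $|w|$, we can build a circuit game of horizon $B^d$ that Eve wins if and only if $M$ accepts $w$. Its size is $O(d|w|)$, and it is $O(d)$ if $B\ge|w|$. The constants in these size bounds, and the degree of the polynomial, do not depend on $M$.*

*Proof.* Run $M$ on a circular tape with $T=B^d$ cells. The new content of cell $i$ is a function $\varphi$ of the old contents of cells $i-1$, $i$ and $i+1$. We code contents as digits, reading unused digits as blanks.

A position holds a cell number $i$, a content $\gamma$ and a flag. After $j$ steps it represents the claim that cell $i$ holds $\gamma$ at time $T-j$. Initially $i=0$, $\gamma=\gamma^*$ and the flag is set. The first three digits of Eve's move name contents $\gamma_0,\gamma_1,\gamma_2$. If $\varphi(\gamma_0,\gamma_1,\gamma_2)\ne\gamma$, the flag is cleared for good. Adam's reply changes the claim to $(i+\beta-1,\gamma_\beta)$. The win bit is 1 if the flag is set and the new claim holds in the initial configuration.

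If $M$ accepts, Eve wins by always naming the true contents. If not, the first claim is false. Any triple consistent with a false claim has a false entry, and Adam wins by selecting it.

Updating $i$ takes $O(d)$ gates. Evaluating $\varphi$ takes two gates, since $B\ge|\Gamma|^2$. The initial content of cell $i$ is found with $O(d|w|)$ gates by comparing $i$ with each input position. If $B\ge|w|$, one table lookup on the lowest digit of $i$ and a zero test on the other digits suffice. ∎

### 4.2 Framework

The survivor will have to write out an endless series of plays of a circuit game, supplying the moves of both players. The alphabet $\Sigma$ consists of the $B$ digits and eight further letters:

$$\#,\quad\langle0\rangle,\quad\langle1\rangle,\quad\langle2\rangle,\quad\mathsf W,\quad\mathsf F,\quad\mathsf E,\quad\circ .$$

One step is recorded by a *block*

$$\#\;\;c\;\;x\;\;\alpha\;\;\langle\beta\rangle\;\;y\;\;\mu\;\;\nu .$$

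Here $c$ is a clock of $2d$ digits, $x$ is the position, and $\alpha,\beta$ are the moves. The two marker letters $\mu,\nu$, and the start of the next block, are determined as follows.

- The next clock is $c'=c+1\bmod T^2$.
- If $T$ does not divide $c'$, then $\mu=\circ$ and the next position is the one computed by the game.
- If $T$ divides $c'$, then the next position is $x_0$. In this case $\mu=\mathsf W$ if the win bit is 1, and $\mu=\mathsf F$ otherwise.
- We have $\nu=\mathsf E$ if $c'=0$, and $\nu=\circ$ otherwise.

A circuit with $O(\ell)$ gates computes all of this from $c,x,\alpha,\beta$. The string $y$ lists the values of its gates. All blocks have the same length $m=O(\ell)$.

In a correct sequence of blocks, the letter $\mathsf E$ recurs forever. Between two consecutive occurrences there are exactly $T$ complete plays from $x_0$. A play ends with $\mathsf W$ if Eve won it, and with $\mathsf F$ otherwise.

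We enforce correctness by two kinds of rule. The *spacing rule* says that any $m$ consecutive letters include a $\#$. A *local rule* specifies at most three offsets between 1 and $2m-1$, together with a relation. It says that after every $\#$, the letters at those offsets satisfy the relation. We use the following $O(m)$ local rules:

- one for each offset $1,\dots,m$, requiring a letter of the right kind there (at offset $m$, a $\#$);
- one for each gate, comparing its value with its inputs;
- one for each marker, and one for each digit of the next clock and position, comparing it with the gate that computes it.

An infinite word is *legal* if it obeys all of these rules. From its first $\#$ onwards, a legal word is a correct sequence of blocks. Conversely, every correct sequence of blocks is legal.

### 4.3 Gadget Design

The automaton consists of one Monitor gadget for each rule and a single Judge gadget. These share only $\iota$ and $\bot$. The transitions back to $\iota$ are always present, and we do not list them.

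#### 4.3.1 Monitor Gadgets

These gadgets use the classical method of letting an automaton look for an error in a written computation [8].

The monitor for the spacing rule is a path of $m$ transitions from $\iota$ to $\bot$. Each transition accepts every letter other than $\#$.

The monitor for a local rule is entered from $\iota$ on the letter $\#$. It counts the letters that follow and remembers those at the specified offsets. At the last offset it moves to $\bot$ if the relation fails, and otherwise it can only return to $\iota$. Its states form at most $2m$ levels, each of size at most $|\Sigma|^2$. Its internal transitions join consecutive levels.

**Property 4.2.** *On a legal word, no token reaches $\bot$ through a monitor. There is a strategy for $O(m)$ tokens that reaches $\bot$ on every illegal word.*

*Proof.* The first statement holds by construction. For the second, one token follows the spacing monitor on every letter other than $\#$, and goes to $\iota$ on $\#$. Each local rule gets two tokens, which enter its monitor at alternate occurrences of $\#$.

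Consider the first letter that completes a violation. Before that letter, consecutive occurrences of $\#$ are exactly $m$ apart. A local check ends within $2m-1$ letters, so each token was idle whenever it was due to enter. Some token is therefore checking the violated instance, and it reaches $\bot$. ∎

#### 4.3.2 Judge Gadget

This gadget makes the survivor respect Adam's choices. It cannot punish disobedience at once, because two tokens could demand different replies. Instead, a token leaves the gadget if she obeys it throughout a play and still wins that play. She has to empty the gadget before the next $\mathsf E$.

The gadget has three *active* states $J_0,J_1,J_2$ and a *parked* state $P$. A token on $J_\beta$ is demanding the reply $\beta$. Table 2 lists the transitions.

| From | Letter | To |
|---|---|---|
| $\iota$ | $\mathsf E$ | any active state |
| $J_\beta$ | $\langle\beta'\rangle$ with $\beta'\ne\beta$ | $P$ |
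| $J_\beta$ | $\mathsf W$ | only $\iota$ |
| $J_\beta$ | $\mathsf E$ | $\bot$ |
| $J_\beta$ | any other letter | any active state |
| $P$ | $\mathsf W$ or $\mathsf F$ | any active state |
| $P$ | $\mathsf E$ | $\bot$ |
| $P$ | any other letter | $P$ |

*Table 2: The Judge gadget.*

**Property 4.3.** *If Adam wins the circuit game, then one token has a strategy that reaches $\bot$ on every legal word.*

*Proof.* The token enters the gadget at the first $\mathsf E$ that follows a $\#$. While it is active, it uses the last digit of each $\alpha$ to move to $J_\beta$, where $\beta$ is the reply given by Adam's winning strategy.

Suppose that it is active at the start of a play. If the survivor ever writes a different reply, the token parks and becomes active again when the play ends. If she always obeys, the play ends with $\mathsf F$ and the token stays active. It is therefore still in the gadget at the next $\mathsf E$, and it moves to $\bot$. ∎

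**Property 4.4.** *If Eve wins the circuit game and there are at most $T$ tokens, then the survivor can write a legal word on which no token reaches $\bot$ through the Judge gadget.*

*Proof.* She writes correct blocks, beginning with clock 0 and position $x_0$. In every play she chooses $\alpha$ by Eve's winning strategy, so every play ends with $\mathsf W$.

No token is parked at the start of a play. If the gadget is occupied at that point, she selects one of its tokens. Whenever a reply is due and this token is on $J_\beta$, she writes $\langle\beta\rangle$. In all other cases she writes $\langle0\rangle$. The selected token is never parked, so it has left the gadget once $\mathsf W$ has been read.

Tokens enter the gadget only on $\mathsf E$, and $T$ plays are completed before the next $\mathsf E$. Hence the gadget is empty whenever she is about to write $\mathsf E$. ∎

### 4.4 Automaton Construction

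There are $O(m)$ monitors, each with $O(m|\Sigma|^2)$ states. Properties 4.2–4.4 therefore give the following.

**Lemma 4.5.** *Given a circuit game with base $B$, size $\ell$ and horizon $T$, we can build, in time polynomial in $B$ and $\ell$, a token automaton and a positive integer $k_0=O(\ell)$ such that:*

1. *$|\Sigma|=B+8$ and $|S|=O(\ell^2B^2)$;*
2. *if Adam wins, then $k_0$ tokens win the token game;*
3. *if Eve wins, then the survivor beats any number of tokens up to $T$;*
4. *the graph of transitions on $S\setminus\{\iota,\bot\}$ has pathwidth at most $2|\Sigma|^2$.*

For the last item, use pairs of consecutive levels as the bags for each monitor, and a single bag for the Judge gadget.

## 5 EXPTIME-Completeness for Standard, Random and Universal Zombies

### 5.1 Arena Design

The *ring arena* of a token automaton has six layers, indexed by $t\in\mathbb Z_6$. Layer $t$ contains:

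- a track vertex $a_t$ and its twin $\hat a_t$, for each $a\in\Sigma$;
- a door $e_t$;
- a *rest* vertex $r_t$;
- a *shadow* vertex $(a,s)_t$, for each $a\in\Sigma$ and each state $s\ne\iota$.

Only the vertices $a_t$ are on the track. Let $L_t$ be the set of track vertices and twins in layer $t$. For every letter $a$, we also use $(a,\iota)_t$ as a name for $r_t$. The edges are as follows.

- **(R1)** $L_t\cup L_{t+1}$ is a clique.
- **(R2)** $(a,s)_t$ is adjacent to $a_t$ and $\hat a_t$, for every $s\in S$. The door $e_t$ is adjacent to all of $L_t$.
- **(R3)** $(a,s)_t$ is adjacent to $(b,s')_{t+1}$ whenever $s\xrightarrow{b}s'$.
- **(R4)** $(a,\bot)_t$ is adjacent to every twin in $L_{t+1}$.
- **(R5)** $r_t$ is adjacent to all of $L_{t-2}$ and to every twin in $L_{t-3}$.

The survivor writes the letter $b$ by stepping to $b_{t+1}$. While she is on $a_t$, a zombie on $(a,s)_t$ represents a token on $s$. Rule (R5) lets a zombie who is merely trailing her become a token, and it also stops her from running backwards.

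From these rules,

$$N[b_{t+1}]=L_t\cup L_{t+1}\cup L_{t+2}\cup\{e_{t+1},\,r_{t+3}\}\cup\{(b,s)_{t+1}:s\in S\}.\tag{1}$$

Each of these vertices lies in $N[\hat b_{t+1}]$, so the ring is an arena. Call it $H$, and let $G=G(H,K)$.

### 5.2 Winning Strategies

**Property 5.1.** *If the survivor beats $K$ tokens, then $z(G)>K$.*

*Proof.* She starts on a track vertex $a_0$ of a copy that contains no zombie. We maintain the following invariant. After each zombie move, with the survivor on $a_t$, every zombie is

- outside her copy, or
- in $L_{t-1}\cup\{e_t\}$, or
- on $(a,s)_t$ for some $s\ne\bot$.

A zombie of the last kind represents a token on $s$. All others represent tokens on $\iota$. On the first move, only a zombie on the hub can enter her copy, and it must go to $e_0$. So the invariant holds initially, with all tokens idle.

Let $b$ be the letter chosen by her strategy in the token game. She moves to $b_{t+1}$. By (1), no zombie is on this vertex or adjacent to it. Zombies in other copies cannot enter her copy in one move. Every remaining zombie is at distance two, so it moves to a common neighbour. Table 3 lists the possibilities.

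| Zombie is on | Its neighbours lie among | Those that are in (1) |
|---|---|---|
| the hub | doors and traps | $e_{t+1}$ |
| $e_t$ | $L_t$, the trap, the hub | $L_t$ |
| a vertex of $L_{t-1}$ | layers $t-2$ and $t-1$, $L_t$, $r_{t+1}$, $r_{t+2}$, the trap | $L_t$ and $r_{t+1}$ |
| $(a,s)_t$ with $s\ne\bot$ | layer $t-1$, $L_t$, $L_{t-2}$, $L_{t-3}$, the trap, and $(b',s')_{t+1}$ with $s\xrightarrow{b'}s'$ | $L_t$, and $(b,s')_{t+1}$ with $s\xrightarrow{b}s'$ |

*Table 3: Possible zombie moves after the survivor steps to $b_{t+1}$.*

In every case the corresponding token either becomes idle or follows another transition labelled $b$. These are legal token moves. Her strategy ensures that no token reaches $\bot$, so the invariant is preserved and she is never caught. ∎

**Property 5.2.** *If $k_0\ge1$ tokens win, then $u(G)\le k_0+1$.*

*Proof.* Take any placement of $k_0+1$ zombies. By Property 3.3 we may assume that the survivor is herded, say on $a_t$. She must move to a track vertex adjacent to no zombie. The twin $\hat a_t$ is a common neighbour of her new vertex and each zombie, so all zombies move there. By (R1), her next move must take her to a track vertex in $L_{t-2}$ or $L_{t+2}$. Call one zombie the *herder*.

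Suppose that she moves to $L_{t-2}$. The herder moves to a twin in $L_{t-1}$. Another zombie moves to $r_t$, which is a common neighbour by (R2) and (R5). The herder forces her on to a track vertex $v\in L_{t-3}$. This vertex is not adjacent to $r_t$, but $\hat v$ is, by (R5). The zombie on $r_t$ moves to $\hat v$ and wins.

Suppose instead that she moves to $L_{t+2}$. The herder moves to a twin in $L_{t+1}$. The other $k_0$ zombies move to $r_{t+2}$, again by (R2) and (R5), and now represent idle tokens.

From here on, the zombies maintain the following. When the survivor is on $a_j$, the herder is on a twin in $L_{j-1}$, and each token on $s$ is represented by a zombie on $(a,s)_j$. The herder forces her to move to some $b_{j+1}$, and follows to a twin in $L_j$. The other zombies copy the winning token strategy's answer to $b$. These moves are legal, since $(a,s)_j$ is not adjacent to $b_{j+1}$, while $(b,s')_{j+1}$ is a common neighbour whenever $s\xrightarrow{b}s'$.

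Eventually some token reaches $\bot$. The survivor is then forced to a track vertex $v$ in the next layer. By (R4), the corresponding zombie moves to $\hat v$ and wins. ∎

### 5.3 Graph Construction

**Lemma 5.3.** *Given a circuit game with base $B$, size $\ell$ and horizon $T$, and an integer $1\le K\le T$, we can build a graph $G$ in time polynomial in $B$, $\ell$ and $K$ with the following properties, where $k=k_0+1=O(\ell)$.*

1. *If Adam wins, then $u(G)\le k$. If Eve wins, then $z(G)>K$.*
2. *The number $n$ of vertices satisfies $K<n=O(K\ell^2B^3)$.*
3. *$G$ has cop number one, radius at most two and pathwidth $O(B^3)$.*

*Proof.* Use the ring arena of the automaton from Lemma 4.5. It has $O(|\Sigma||S|)$ vertices. Everything except the pathwidth now follows from Properties 3.1, 5.1 and 5.2.

For one copy, take the path decomposition from Lemma 4.5 and replace each state by its $6|\Sigma|$ shadows. Add the hub and the remaining $O(|\Sigma|)$ vertices of the copy to every bag. Concatenating these decompositions over all copies gives width $O(|\Sigma|^3)$. ∎

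Fix a one-tape machine $M$ that decides an EXPTIME-complete language in exponential time, and fix a constant base $B$ as in Lemma 4.1. For an input $w$, we can take $d\ge|w|$ polynomial in $|w|$. Then $\ell=O(d^2)$. Any $K$ bounded by a fixed polynomial in $d$ satisfies $K\le B^d$ on all sufficiently long inputs.

With $K=k$, Lemmas 2.1 and 5.3 show that each of $z$, $z_R$ and $u$ is at most $k$ exactly when $M$ rejects $w$. Since EXPTIME is closed under complement, all three problems are EXPTIME-hard.

### 5.4 In EXPTIME

**Lemma 5.4.** *Each of the five decision problems can be solved in time $n^{O(k)}$.*

*Proof.* There are $2n^{k+1}$ positions, each with at most $n^k$ moves. In the four two-player variants, backward induction finds the positions from which the zombies can force capture. We then examine all placements.

The random variant is a Markov decision process of size $n^{O(k)}$. Its minimum reachability probabilities can be computed exactly, in time polynomial in that size, by linear programming [2, Section 10.6]. For each placement we take the survivor's best starting vertex, and we average over the $n^k$ placements. ∎

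**Theorem 5.5.** *The decision problems for $z$, $z_R$ and $u$ are EXPTIME-complete. This remains true for graphs with cop number one, radius at most two and pathwidth bounded by a suitable constant.*

## 6 EXPTIME-Completeness for Lazy Zombies

### 6.1 Arena Design

The ring is unsuitable for lazy zombies, who can wait until the survivor comes round again. We therefore give her enough routes to avoid every waiting zombie.

The *web arena* uses $2K+3$ colours. An *index* is an ordered pair $ij$ of distinct colours, and $j$ is its *head*. For each index there are track vertices $a_{ij}$, twins $\hat a_{ij}$, shadows $(a,s)_{ij}$ and a rest vertex $r_{ij}=(a,\iota)_{ij}$, as in a layer of the ring. We call these vertices *indexed*, and write $L_{ij}$ for the track vertices and twins of index $ij$. There is also a side vertex $\{i,j\}$, called a *connector*, for each unordered pair of distinct colours. The doors are the rest vertices.

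For all indices $ij$ and $jl$, the edges are as follows.

- **(W1)** All of $L_{ij}$ is adjacent to all of $L_{jl}$, and $a_{ij}$ is adjacent to $\hat a_{ij}$.
- **(W2)** $(a,s)_{ij}$ is adjacent to $a_{ij}$ and $\hat a_{ij}$, for every $s\in S$.
- **(W3)** $(a,s)_{ij}$ is adjacent to $(b,s')_{jl}$ whenever $s\xrightarrow{b}s'$.
- **(W4)** $(a,\bot)_{ij}$ is adjacent to every twin in $L_{jl}$.
- **(W5)** The connector $\{i,j\}$ is adjacent to all other connectors, all rest vertices, and all indexed vertices with head $i$ or $j$.

Every neighbour of $a_{ij}$ lies in $N[\hat a_{ij}]$, and $a_{ij}$ is adjacent to the door $r_{ij}$. So the web is an arena. Call it $H'$, and let $G'=G(H',K)$.

### 6.2 Winning Strategies

**Property 6.1.** *If the survivor beats $K$ tokens, then $z_L(G')>K$.*

*Proof.* She starts on a track vertex $a_{12}$ of an empty copy. We maintain two conditions after each zombie move, with the survivor on $a_{ij}$.

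- No zombie is on the trap of her copy.
- Every zombie in her copy on an indexed vertex with head $j$ is on $(a,s)_{ij}$ for some $s\ne\bot$.

A zombie on $(a,s)_{ij}$ represents a token on $s$, and all others represent idle tokens. On the first move, the only way into her copy is from the hub to $r_{12}$. So both conditions hold initially, with all tokens idle.

The zombies in her copy occupy vertices whose names involve at most $2K$ colours. She picks a colour $l$ different from these and from $i$ and $j$. She then moves to $b_{jl}$, where $b$ is the letter chosen by her strategy in the token game.

Let $X$ be the set of vertices of index $jl$ in her copy, other than $r_{jl}$. No zombie is in $X$. Every neighbour of a vertex of $X$ is the trap, or has $l$ in its name, or is indexed with head $j$. Hence a zombie adjacent to $X$ must be on some $(a,s)_{ij}$ with $s\ne\bot$. Since $l\ne i$, its neighbours in $X$ are shadows $(b',s')_{jl}$ with $s\xrightarrow{b'}s'$. In particular, no zombie is adjacent to $b_{jl}$ or to its twin.

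Every zombie in her copy or on the hub is now at distance exactly two from her:

- the hub reaches her through $r_{jl}$;
- an indexed vertex with head $q$ reaches her through $\{q,l\}$;
- a connector reaches her through $\{j,l\}$.

If such a zombie moves, it lands on a neighbour of $b_{jl}$, and so not on the trap. If it lands on an indexed vertex with head $l$, this is $r_{jl}$ or a shadow $(b,s')_{jl}$. By the previous paragraph, the latter requires a transition $s\xrightarrow{b}s'$ from the state of its token. A zombie that waits in her copy is not on a vertex with head $l$. Zombies in other copies cannot enter her copy in one move.

Thus every token becomes idle or follows another transition labelled $b$. None reaches $\bot$, so both conditions are preserved and she is never caught. ∎

**Property 6.2.** *If $k_0\ge1$ tokens win, then $u(G')\le k_0+1$.*

*Proof.* Take any placement of $k_0+1$ zombies, and herd the survivor by Property 3.3. Each of her later moves must lead to a track vertex adjacent to no zombie.

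Suppose that her first such move is to a vertex with head $q$. By (W5), every zombie is adjacent to a connector containing $q$, and it moves to one. Suppose that her second move is to $a_{ij}$. Using (W5) again, one zombie, the herder, moves to $\{i,j\}$. The others move to $r_{ij}$ and represent idle tokens.

The herder is adjacent to every track vertex with head $i$ or $j$. So she must move to some $b_{jl}$ with $l\ne i$. The herder follows to $\{j,l\}$. The other zombies copy the winning token strategy, moving from $(a,s)_{ij}$ to $(b,s')_{jl}$. Each of these moves starts at distance two and ends on a common neighbour, so it is legal.

This continues until a token reaches $\bot$. After the survivor's next move, the corresponding zombie steps to her twin by (W4) and wins. ∎

### 6.3 Graph Construction

The web has $O(K^2|\Sigma||S|)$ vertices. Combining Lemma 4.5 with Properties 3.1, 6.1 and 6.2 gives the counterpart of Lemma 5.3.

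**Lemma 6.3.** *Under the hypotheses of Lemma 5.3, and with the same $k$, we can build in time polynomial in $B$, $\ell$ and $K$ a graph $G'$ with cop number one, radius at most two and $K<n=O(K^3\ell^2B^3)$ vertices. If Adam wins, then $u(G')\le k$. If Eve wins, then $z_L(G')>K$.*

By Lemma 2.1, all five parameters lie between $z_L$ and $u$. Taking $K=k$ as in Section 5.3, and using Lemma 5.4, we obtain the following.

**Theorem 6.4.** *The decision problems for $z_L$ and $u_L$ are EXPTIME-complete, even for graphs with cop number one and radius at most two.*

## 7 Proof Generalisation

So far we have used a constant base $B$ and taken $K=k$. Other choices of these two parameters give further results. We use the deterministic time hierarchy theorem: for time-constructible $f$ and $g$ with $f\log f=o(g)$, some language is decidable in time $O(g)$ but not in time $O(f)$. We also use the fact that a multitape machine can be simulated on one tape with quadratic overhead. Both can be found in [1].

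### 7.1 Approximation

**Theorem 7.1.**

1. *For each of $z$, $z_R$ and $u$, and each $0<\varepsilon<1/2$, it is EXPTIME-hard to distinguish the value being at most $n^\varepsilon$ from its being greater than $n^{1-\varepsilon}$. This holds on the graphs of Theorem 5.5.*
2. *For each of $z_L$ and $u_L$, and each $0<\varepsilon<1/6$, the same holds with $n^\varepsilon$ and $n^{1/3-\varepsilon}$, on the graphs of Theorem 6.4.*
3. *There is a constant $C$ such that no deterministic polynomial-time algorithm approximates $z$, $z_R$ or $u$ within a factor $n/(\log_2 n)^C$ on all sufficiently large graphs.*

*Proof.* Use the circuit games of Section 5.3. We can compute an integer $Q\ge k$, polynomial in $|w|$ and independent of $K$, such that the graph of Lemma 5.3 has $n\le QK$ and the graph of Lemma 6.3 has $n\le QK^3$.

Take $K=Q^{\lceil1/\varepsilon\rceil}$. For either graph, $k\le Q\le K^\varepsilon\le n^\varepsilon$. For the first graph, $K\ge n/Q\ge n^{1-\varepsilon}$. For the second, $K\ge(n/Q)^{1/3}\ge n^{1/3-\varepsilon}$. This proves the first two statements.

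For the third, let $N=|w|$ and take a language decidable in time $O(4^N)$ but not in time $O(2^N)$. We may use a constant base and $N\le d=O(N)$. Then $Q^2\le N^{C/2}$ for some constant $C$ and all large $N$. Apply Lemma 5.3 with $K=2^{\lceil\sqrt N\rceil}\le B^d$. Since $\log_2 n\ge\sqrt N$, the gap is

$$\frac Kk\;\ge\;\frac n{Q^2}\;\ge\;\frac n{(\log_2 n)^C}.$$

An algorithm as in the statement would therefore decide the language in time $2^{O(\sqrt N)}$, which is impossible. ∎

Since $1\le z(G)\le n$ for every graph, the third statement is optimal for $z$ up to the polylogarithmic factor.

### 7.2 A Fixed Number of Zombies

Lemma 5.4 gives a polynomial-time algorithm for each fixed $k$. Its exponent is optimal up to a constant factor.

**Theorem 7.2.** *There is a constant $\delta>0$ with the following property. For every sufficiently large fixed $K$, and each of the five parameters, no deterministic Turing machine decides in time $O(n^{\delta K})$ whether the parameter is at most $K$.*

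*Proof.* Let $c\ge1$ be an integer, and take a language decidable in time $O(N^{c+1})$ but not in time $O(N^c)$. A one-tape machine decides it in time $O(N^{2c+2})$. For large $N$, Lemma 4.1 applies with $B=N$ and $d=2c+3$, and gives a circuit game of size $O(c)$. The number $k$ in Lemma 6.3 is then at most $C_1c$, for an absolute constant $C_1$.

Given $K$, choose $c=\lfloor K/C_1\rfloor$, so that $k\le K$. For large $N$ we also have $K\le B^d$. Lemma 6.3 produces a graph with $O(N^3)$ vertices, on which each parameter is at most $K$ exactly when the input is rejected. The construction takes time $O(N^{C_2})$ for an absolute constant $C_2$. Here the hidden factors may depend on $K$, but the exponents do not.

Put $\delta=1/(6C_1)$. An algorithm with running time $O(n^{\delta K})$ would decide the language in time $O(N^{C_2}+N^{K/(2C_1)})$. For sufficiently large $K$ this is $O(N^c)$, a contradiction. ∎

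## 8 Conclusions

The standard, random, universal, lazy and universal lazy zombie numbers are all EXPTIME-complete to compute. Restricting the pursuers to shortest paths thus leaves the game as hard as Cops and Robbers, and so does leaving all of their decisions to chance. For the three non-lazy variants, the problem stays hard even to approximate on graphs of bounded pathwidth where one cop suffices.

Our graphs have vertices of large degree and are not planar, so the complexity on planar graphs and on graphs of bounded degree remains open. We also do not know whether the exponent $1/3$ for lazy zombies can be raised to $1$. A gap of polynomial size for lazy zombies cannot occur at bounded pathwidth, since $O(\log n)$ of them always win on such graphs [5].
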